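# Single-humped embedded solitons in quadratic media: classification and accumulation rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formal WKB calculation by Malomed, Wagenknecht, Pearce and Champneys predicts that the system $v''=2v+2vw$, $w''=-\varepsilon w-v^2$ has embedded solitons (ESs) at values of $\varepsilon$ that decay with the exponent $-6/5$. We classify its single-humped ESs rigorously, for all $\varepsilon>0$. For each $n\ge1$ there is exactly one in which $v$ has $n$ zeros. The corresponding values satisfy $4=\varepsilon_1>\varepsilon_2>\cdots$, and there is no nodeless one. We prove a two-term expansion of $\varepsilon_n$, identify its exact leading coefficient and find the second in closed form. For the three-wave model from which the system derives, we prove that infinitely many ES branches exist and obey a uniform quantization rule. At a fixed wave number they accumulate with the exponent $-2/3$ instead of $-6/5$.

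**A soliton whose frequency lies in the radiation band survives only if its radiation cancels exactly. In waveguides with quadratic nonlinearity, computations have long suggested that this happens infinitely often. The second harmonic forms one broad hump, and the fundamental wave oscillates inside it. The existing explanation is approximate and applies only near one degenerate point of the parameter plane.**

**Here the problem is reduced to a single quantity, the phase that the fundamental wave accumulates before the hump reaches its top. Monotonicity of this phase counts the solitons. An adiabatic invariant, with controlled errors, locates them both near the degenerate point and far from it.**

## I. INTRODUCTION

The model of Mak, Malomed and Chu [1] describes two fundamental-frequency waves, coupled by a Bragg grating, and their second harmonic (SH). With unit SH diffraction it reads

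$$
\begin{aligned}
i\partial_\zeta\Psi_1+i\partial_\xi\Psi_1+\Psi_2+\Psi_3\Psi_2^*&=0,\\
i\partial_\zeta\Psi_2-i\partial_\xi\Psi_2+\Psi_1+\Psi_3\Psi_1^*&=0,\\
2i\partial_\zeta\Psi_3-q\Psi_3+\partial_\xi^2\Psi_3+\Psi_1\Psi_2&=0.
\end{aligned}\tag{1}
$$

Standing waves $\Psi_1=V(\xi)\exp(ik\zeta)$, $\Psi_2=V^*(\xi)\exp(ik\zeta)$, $\Psi_3=W(\xi)\exp(2ik\zeta)$, with $W$ real, satisfy

$$
iV'-kV+V^*+VW=0,\qquad W''-(4k+q)W+|V|^2=0.\tag{2}
$$

The origin is a saddle-center when $|k|<1$ and $\varepsilon\equiv-(4k+q)/(1-k)>0$. An ES is an orbit homoclinic to it.

Champneys and Malomed [2] found numerically a fan of ES branches issuing from $(k,q)=(1,-4)$. Malomed, Wagenknecht, Pearce and Champneys [3] reduced (2) near this point to the normal form

$$
v''=2v+2vw,\qquad w''=-\varepsilon w-v^2,\tag{3}
$$

which also describes type-I SH generation [4]. Their WKB analysis gave $\varepsilon\approx3.27\,j^{-6/5}$ for the even ES with $j$ oscillations, while a fit to their computations gave the coefficient $2.8247$. They noted that their matching of core and tail is not rigorous. We know of no subsequent proof that the family is infinite.

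We label an ES by the number $n$ of zeros of $v$, so that $j$ corresponds asymptotically to $n/2$. Section II puts (2) and (3) in a common form. Section III proves that (3) has exactly one single-humped ES for each $n\ge1$ and no others (Theorem 1). Section IV proves that

$$
\varepsilon_n=c\Big(\frac n2\Big)^{-6/5}-\frac{64\sqrt3}{15\pi}\,n^{-2}+O(n^{-11/5}),\tag{4}
$$

where $c$ is determined by a parameter-free problem (Theorem 2). It also gives the corresponding result for the full system (2) (Theorem 3).

*Remark 1.* An ES is called single-humped if its SH component has exactly one critical point. Solutions are identified up to translation and the sign of the fundamental component. Multi-humped bound states [5] are not considered.

## II. A COMMON FORM OF THE TWO- AND THREE-WAVE SYSTEMS

### A. The rising flank and its phase

Set $\delta=(1-k)/2$, $\lambda=\varepsilon/2$, $x=2\sqrt\delta\,\xi$, $V=2\sqrt2\,\delta(a+i\sqrt\delta\,b)$ and $W=-2\delta u$. With $U\equiv u-1$, Eqs. (2) become exactly

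$$
a'=(1+\delta U)b,\qquad b'=-Ua,\qquad u''+\lambda u=\rho\equiv a^2+\delta b^2.\tag{5}
$$

At $\delta=0$ this is (3), with $v=\sqrt2a$, $w=-u$ and independent variable $x/\sqrt2$. We allow $0\le\delta<1$ and $\lambda\ge0$.

The eigenvalues at the origin are $\pm\kappa$ and $\pm i\sqrt\lambda$, where $\kappa=\sqrt{1-\delta}$. The unstable manifold consists of one orbit and its image under $(a,b)\mapsto(-a,-b)$. By the analytic strong unstable manifold theorem, this orbit is analytic in $(t,\lambda,\delta)$ for small $t=\exp(\kappa x)$, including at $\lambda=0$. It has the form

$$
a=t+O(t^3),\qquad b=\frac t\kappa+O(t^3),\qquad u=\frac{t^2}{\kappa^2(4\kappa^2+\lambda)}+O(t^4),
$$

with $a,b$ odd and $u$ even in $t$. From now on $(a,b,u)$ denotes this solution. Conservation of energy gives

$$
E\equiv\tfrac12(u'^2+\lambda u^2)=Ua^2+(1+\delta U)b^2=U\rho+b^2,\qquad E'=\rho u'.\tag{6}
$$

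The *flank* is the maximal interval $(-\infty,X)$ on which $u'>0$. By (6), $E/U$ is nonincreasing on the part of the flank where $U>0$, so the solution cannot blow up on the flank.

Let $\theta$ be the continuous polar angle of $(a,-b)$, with $\theta(-\infty)\in(-\pi/2,0)$. On the flank,

$$
\theta'=H(u,\theta)\equiv U\cos^2\theta+(1+\delta U)\sin^2\theta=\frac E{a^2+b^2}>0.\tag{7}
$$

When $X<\infty$, we write $\Theta(\lambda,\delta)=\theta(X)$.

For $\lambda>0$ the center manifold $a=b=0$ is filled with periodic orbits, so every ES lies on the unstable manifold. So does its reflection $(a,-b,u)(-x)$. Hence every ES has a center about which $u$ is even and one of $a,b$ is odd. Conversely, if $ab=0$ at $X$, reflection about $X$ produces an ES. Therefore a single-humped ES in which $a$ has $n$ zeros exists if and only if

$$
X<\infty\quad\text{and}\quad\Theta=n\pi/2.\tag{8}
$$

### B. Dependence of the phase on the parameter

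Define

$$
g=\frac{u'}u,\qquad S=g^2+\lambda,\qquad r=\frac{u\rho}{2E}=\frac{uH_u}{2H},\qquad e=1-r.
$$

Equations (5) and (6) give

$$
g'=-Se,\qquad\text{and}\qquad e\ge\tfrac14\ \text{ when }u\ge3.\tag{9}
$$

If $\lambda>0$ and the flank passes $u=3$, then $g'\le-\lambda/4$ from there on. Thus $X$ is finite and is a simple zero of $g$, and $\Theta$ is locally analytic.

If $\lambda=0$, then $u$ is convex, $X=\infty$, and $u,\theta\to\infty$. By continuous dependence, $\Theta\to\infty$ as $\lambda\to0^+$.

Now use $\theta$ as the independent variable, so that $(\ln u)_\theta=g/H$ and $g_\theta=-Se/H$. At fixed $\theta$, put

$$
y=-\partial_\lambda\ln u,\qquad z=-\partial_\lambda g.
$$

Since $H$ is affine in $u$, we have $u\partial_ur=r-2r^2$. Differentiating in $\lambda$ and returning to the variable $x$ gives

$$
y'=z-2rgy,\qquad z'=e-2gez+Sr(4e-1)y.\tag{10}
$$

Where $e\ge1/4$, this system preserves the positivity of $(y,z)$. Differentiating the condition $g=0$ gives $\partial_\lambda\Theta=-zH/(\lambda e)$, evaluated at $X$. We obtain the following criterion.

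**Lemma 1.** *Let $\lambda>0$. If $y,z>0$ at a point of the flank beyond which $e\ge1/4$, then $\partial_\lambda\Theta<0$.*

To apply it for small $\lambda$, first take $\lambda=0$ and put $\alpha_1=\frac13-gz$, $\alpha_2=\frac16-g^2y$. By (9) and (10),

$$
\frac{d\alpha_1}{d\ln u}=-3e\alpha_1+r(3-4r)\big(\alpha_2-\tfrac16\big),\qquad \frac{d\alpha_2}{d\ln u}=\alpha_1-2\alpha_2.
$$

For $u\ge3$ we have $3e\ge\frac34$ and $0\le r(3-4r)\le\frac9{16}$. Hence $\max(\alpha_1,\alpha_2,0)=O(u^{-3/16})$, and so $y,z>0$ at some point with $u>3$. This property persists for nearby $(\lambda,\delta)$, and compactness gives the next statement.

**Lemma 2.** *For each $\delta_0<1$ there is $\lambda_*>0$ such that $\Theta$ is analytic and $\partial_\lambda\Theta<0$ for $0<\lambda\le\lambda_*$, $0\le\delta\le\delta_0$.*

## III. CLASSIFICATION OF EMBEDDED SOLITONS IN THE NORMAL FORM

In this section $\delta=0$.

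### A. Deviation from the exact solution

At $\lambda=2$ there is the known solution [4,6]

$$
u=6\,\mathrm{sech}^2x,\qquad a=-6\,\mathrm{sech}\,x\,\tanh x.
$$

It has $u'^2=4u^2-\frac23u^3$ and $\Theta=\pi/2$. For $\lambda\ne2$ we define $R$ and $Y$ by

$$
u'^2=4u^2-\tfrac23u^3+2(2-\lambda)R,\qquad u''=4u-u^2+(2-\lambda)Y.\tag{11}
$$

On the flank these are analytic functions of $u$, including at $u=0$. They satisfy $R_u=Y$ and $R=O(u^3)$.

Equations (5) and (6) imply $\rho''=4(1-u)\rho+u'^2+\lambda u^2$. Substituting $\rho=u''+\lambda u$ and using (11) gives

$$
Y''+(\lambda+2u)Y=6R+2u^2.\tag{12}
$$

With $P(u)=u'^2$, this reads

$$
PY_{uu}+\tfrac12P_uY_u+(\lambda+2u)Y=6R+2u^2.\tag{13}
$$

Write $Y=\sum_{i\ge2}Y_iu^i$, and let $[u^i]$ denote the coefficient of $u^i$. Then $Y_2=2/(16+\lambda)$, and for $i\ge3$,

$$
(4i^2+\lambda)Y_i=\Big(\frac{(i-1)(2i-1)}3-2+\frac6i\Big)Y_{i-1}+(\lambda-2)\,[u^i]\big(2RY_{uu}+YY_u\big).\tag{14}
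$$

### B. Nonexistence for $\varepsilon>4$

Let $\lambda>2$. The right side of (14) is a polynomial in $Y_2,\dots,Y_{i-1}$ with positive coefficients, so every $Y_i$ is positive. We use Pringsheim's theorem: a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. The argument is in the spirit of the nonexistence proofs for needle crystals by Hammersley and Mazzarino [7] and by Amick and McLeod [8].

Suppose that a single-humped ES exists, with maximum $u_X$. Since $Y$ is analytic on $[0,u_X)$, its series converges there. The function

$$
Q\equiv P/u^2=4-\tfrac23u-2(\lambda-2)R/u^2
$$

therefore satisfies $Q_u\le-\frac23$ and $Q_{uu}\le0$, and it tends to $0$ at $u_X$. It follows that $u''(X)=\lim P_u/2<0$.

Both $u$ and $u''$ are even about $X$, so they are analytic functions of $(x-X)^2$. The first of these functions is locally invertible because $u''(X)\neq0$. Thus $Y(u)$ is analytic at $u_X$, and by Pringsheim's theorem its radius of convergence exceeds $u_X$.

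At $u_X$, all derivatives $Y^{(i)}$ with respect to $u$ are positive, and $P=0$. Moreover $P^{(i)}<0$ for every $i\ge1$. For $i=1,2$ this follows from the inequalities for $Q$, and for $i\ge3$ it follows from (11). Differentiating (13) $N\ge3$ times at $u_X$ gives

$$
\sum_{i=1}^{N+1}\left[\binom Ni+\frac12\binom N{i-1}\right]P^{(i)}Y^{(N+2-i)}+(\lambda+2u_X)Y^{(N)}+(2N-6)Y^{(N-1)}=0.
$$

Every term in the sum is negative. The terms $i=2$ and $i=3$ contain $Y^{(N)}$ and $Y^{(N-1)}$ with coefficients of order $N^2$ and $N^3$. For large $N$ they outweigh the two positive terms, which is a contradiction.

### C. Monotonicity of the phase for $\varepsilon\le4$

Let $0<\lambda\le2$. We verify the hypothesis of Lemma 1 in three steps.

*Step 1: comparison with the exact solution.* For $\lambda<2$, put

$$
\mathcal E=\tfrac12Y'^2+\tfrac12(\lambda+2u)Y^2-(6R+2u^2)Y.
$$

By (12), $\mathcal E'=-u'Y(5Y+4u)$. Initially $Y>0$, and $\mathcal E(-\infty)=0$. At a first zero of $Y$ on the flank we would have both $\mathcal E<0$ and $\mathcal E=Y'^2/2$. Hence $Y>0$ on the whole flank.

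Consequently, for $\lambda\le2$ and $u<6$ we have $g\ge g_*(u)\equiv\sqrt{4-2u/3}$. In particular, the flank passes $u=3$.

Put $m=a'/a=-\tan\theta$ and $h=-m'=u-1+m^2=E/a^2>0$. Let $m_*(u)$ and $h_*(u)$ be the same quantities for the exact solution. Then

$$
(m-m_*)_u+\frac{m+m_*}{ug}(m-m_*)=\frac{h_*}u\Big(\frac1{g_*}-\frac1g\Big)\ge0.
$$

Both $m$ and $m_*$ tend to $1$ as $u\to0$, so integration gives $m\ge m_*$. Since $m_*>0$ for $u<3$, we have $0<m<1$ in that range.

*Step 2: the flank for $u<3$.* Put $f=Se=-g'$ and $\ell=g-2m$. Using $u=2rh$ and $Sr=a^2/u$, we find

$$
\begin{gathered}
\ell'=2h-f,\qquad e'=r(\ell-2ge),\qquad h'=2h(rg-m),\\
(Sr)'=-\ell Sr,\qquad 1-m^2=h(1-2e).
\end{gathered}\tag{15}
$$

The last identity shows that $e<1/2$. As $u\to0$, Eqs. (11) and (15) and the value of $Y_2$ give

$$
g\to2,\qquad 1-m\sim\frac u4,\qquad h\sim\frac u2,\qquad e\sim\frac u{16+\lambda},\qquad \ell\sim6e.\tag{16}
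$$

We claim that $f<h$. This holds initially, because $f/h\to2(4+\lambda)/(16+\lambda)<1$. Up to a first point where $f=h$, Eqs. (15) give successively $\ell>0$, $e>0$, $g<2$ and $S<6$. At that point,

$$
m^2=1-Se(1-2e)>1-6e+12e^2>(1-3e)^2,
$$

and therefore

$$
e\Big(\ln\frac fh\Big)'=(1-2e)\big[g(1-3e)-2m\big]-4e^2g<0.
$$

This is impossible at a first contact, so the claim holds.

Let $x_1$ be the first point where $e=1/4$. By (9), $u(x_1)\le3$. Since $e'(x_1)\ge0$, we have $g-4m\ge0$ there. For $u<3$ we also have $(g-4m)'=4h-f>0$. Finally, $e'\ge r(g-4m)/2$ whenever $e\le1/4$. Together with (9), these facts show that $e\ge1/4$ on all of $[x_1,X]$.

*Step 3: positivity of $y$ and $z$.* Near $m=1$, the quantities $u/(1-m)$ and $g$ are analytic in $(m,\lambda)$. Their values at $m=1$ are $4$ and $2$, for every $\lambda$. Hence $y$ and $z$ are analytic in $u$ and vanish at $u=0$. Equations (10) and (16) then give $y\sim e/(16+\lambda)$ and $z\sim\ell/(16+\lambda)$. Thus, near $x=-\infty$,

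$$
0<y<\frac e{Sr},\qquad 0<z<\frac\ell S.\tag{17}
$$

While (17) holds and $x<x_1$, Eqs. (10) and (15) and Step 2 give

$$
y'+2rgy=z>0,\qquad z'+2gez\ge4e^2>0,
$$

$$
z'\le\frac fS<\frac{\ell'}S<\Big(\frac\ell S\Big)',\qquad
\Big(\frac d{dx}+2rg\Big)\Big(\frac e{Sr}-y\Big)=\frac\ell{Sr}-z>0.
$$

None of the four inequalities in (17) can therefore fail on $(-\infty,x_1]$, and Lemma 1 applies at $x_1$.

We conclude that $\partial_\lambda\Theta<0$ on $(0,2]$. On this interval $\Theta$ decreases from $\infty$ to $\pi/2$. Together with (8) and Section III B, this proves the classification.

**Theorem 1.** *There is a sequence $4=\varepsilon_1>\varepsilon_2>\cdots\to0$ such that system (3), with $\varepsilon>0$, has a single-humped ES if and only if $\varepsilon=\varepsilon_n$ for some $n\ge1$. The ES at $\varepsilon_n$ is unique. Its component $v$ has exactly $n$ zeros and has the parity of $n$.*

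## IV. ANALYSIS OF THE ACCUMULATION BY MEANS OF AN ADIABATIC INVARIANT

The action variable and the Bohr–Sommerfeld rule used below are those of Ref. [3], extended to $\delta>0$. The corrections to the action follow classical averaging theory. The main task is to determine the value of the action and to bound the errors.

Throughout, $0\le\delta\le\delta_0<1$ and $\lambda\ge0$ is small. Constants depend only on $\delta_0$ unless stated otherwise. The symbol $\asymp$ denotes two-sided bounds with such constants.

### A. The action in the inner zone

For $U>0$, put

$$
p=u',\qquad \omega=\sqrt{U(1+\delta U)},\qquad J=\frac E\omega,\qquad \sigma=\frac p{4\omega^3}.
$$

Define $\phi$ by $\sqrt U\,a=\sqrt E\sin\phi$ and $\sqrt{1+\delta U}\,b=\sqrt E\cos\phi$, with $|\phi-\theta-\pi/2|<\pi/2$. Then

$$
\phi'=\omega(1+\sigma\sin2\phi),\qquad J'=-2\omega\sigma J\cos2\phi.\tag{18}
$$

We use the abbreviations

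$$
\chi=\frac1{1+\delta U},\qquad L=\frac{\lambda u^2}\omega\le2J,\qquad \eta=\frac1{\omega^3U}\le U^{-5/2}.
$$

From $p^2=\omega(2J-L)$ and $\rho=J(\omega_U-\cos2\phi/(2\omega))$ we obtain

$$
\sigma'=-\frac{\omega\eta}4\Big(\Lambda+\frac{J\chi}2\cos2\phi\Big),\qquad \Lambda=(5J-3L)\Big(1-\frac\chi2\Big)+\frac{LU}u.\tag{19}
$$

The corrected action $I=J(1+\sigma\sin2\phi)$ satisfies the exact identity

$$
I'=J\sigma'\sin2\phi=\omega\,\partial_\phi M,\qquad M=\frac{\eta J}8\Big(\Lambda\cos2\phi+\frac{J\chi}4\cos^22\phi\Big).
$$

Regard $M$ as a function of $(U,J,\phi,\lambda)$. Then $K=I-M$ obeys

$$
\frac{dK}{dU}=-\partial_UM+\frac\chi{4U}\big(2J\cos2\phi\,\partial_JM-\sin2\phi\,\partial_\phi M\big).\tag{20}
$$

The right side is $\eta/U$ times a quadratic form in $(J,L)$, whose coefficients are polynomials in $\chi$, $U/u$ and $\cos2\phi$.

Since $E/U$ is nonincreasing, $J\le C\sqrt U$ for $U\ge1$. Hence $\sigma=O(U^{-1})$ and $M/J=O(U^{-2})$. For $U$ larger than a fixed $U_0$, it follows that $K/J\in[\frac12,2]$ and $|d\ln K/dU|\le CU^{-3}$. Therefore $J\asymp1$ on this part of the flank. Below we enlarge $U_0$ and shrink the range of $\lambda$ when needed, which preserves this bound.

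Now $\sigma^2=O(\eta)$, $M=O(\eta)$ and $dK/dU=O(\eta/U)$. Also $\int_U^\infty\eta\,dU/U\le\eta$. For $\lambda>0$ we have $\sigma(X)=0$, so, with $J_X=J(X)$,

$$
J(1+\sigma\sin2\phi)=J_X+O(\eta).\tag{21}
$$

For $\lambda=0$, the same estimates show that the limit

$$
\mathcal J(\delta)=\lim_{x\to\infty}\frac{u'^2}{2\omega}\bigg|_{\lambda=0}\tag{22}
$$

exists, is positive and continuous in $\delta$, and satisfies $K=\mathcal J+O(\eta)$.

### B. Matching to the limiting problem

We compare $J_X$ with $\mathcal J$ by way of the range $U_0\le U\le\lambda^{-1/3}$. In this range $L=O(\lambda^{1/2})$, whereas $L=2J$ at the top. The flank therefore covers the range, and $p^2\ge J\omega$ there. The same holds for all smaller values of the parameter.

Let a dot denote $\partial_\lambda$ at fixed $U$. Then

$$
|\dot p|/p\le|\dot J|/J+CU^{3/2}.
$$

Here $\sigma\asymp\omega^{-5/2}$, so both $\sigma$ and $\eta/\sigma$ are small when $U_0$ is large. Differentiating the definition of $K$ thus gives

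$$
|\dot J|\le2|\dot K|+3J\sigma|\dot\phi|+CU^{3/2}.
$$

Differentiating $d\phi/dU=\omega/p+\sin2\phi/(4\omega^2)$ and (20), we get

$$
\Big|\frac{d\dot\phi}{dU}\Big|\le\frac5{4U}|\dot\phi|+CU^{1/2}|\dot K|+CU^2,\qquad
\Big|\frac{d\dot K}{dU}\Big|\le CU^{-7/2}\big(|\dot K|+|\dot\phi|+U^{3/2}\big).
$$

The quantity $\Sigma=|\dot\phi|+U^2|\dot K|$ is bounded at $U_0$ and satisfies

$$
\Sigma_U\le(2/U+CU^{-3/2})\Sigma+CU^2.
$$

Gronwall's inequality gives $\Sigma=O(U^3)$. The bound on $d\dot K/dU$ then gives $\dot K=O(U^{1/2})$.

At $U=\lambda^{-1/3}$, the values of $K$ for the parameters $\lambda$ and $0$ therefore differ by $O(\lambda^{5/6})$. Since $\eta\le\lambda^{5/6}$ there,

$$
J_X=\mathcal J(\delta)+O(\lambda^{5/6}).\tag{23}
$$

### C. The quantization rule

For $U\ge2$, set

$$
Z=\frac{u^2}\omega,\qquad \bar e=1-\frac u{2U}\Big(1-\frac\chi2\Big)\ge\frac14,\qquad \beta=\frac{\chi u}{4U\bar e}.
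$$

Then $e=\bar e(1+\beta\cos2\phi)$ and $d\ln Z/dU=2\bar e/u>0$. We may therefore regard $G=\omega/\bar e$ as a function of $Z$. Put $\gamma=d\ln G/d\ln Z$. The functions $\beta$, $\gamma$ and $d\gamma/d\ln Z$ are smooth in $(1/U,\chi)\in[0,\frac12]\times[0,1]$. Both arguments are monotone on the flank, so these functions are bounded and have bounded variation there.

Let $U_*>2$ solve $\lambda Z=2J$. The substitution $\lambda Z=2J\sin^2\psi$ gives

$$
\Phi(J)\equiv\int_2^{U_*}\frac{\omega\,dU}{\sqrt{2J\omega-\lambda(1+U)^2}}
=\frac1{\sqrt\lambda}\int_{\psi_2}^{\pi/2}G\Big(\frac{2J\sin^2\psi}\lambda\Big)d\psi,\tag{24}
$$

where $\psi_2\asymp\sqrt\lambda$ corresponds to $U=2$.

On the actual solution, define $\psi$ by $g=\sqrt\lambda\cot\psi$. Then $\lambda Z=2J\sin^2\psi$, $\psi'=\sqrt\lambda\,e$ and $\psi(X)=\pi/2$. Let $x_0$ be the point where $U=U_0$. By (9), $\psi\ge\sqrt\lambda\,(x-x_0)/4$, and hence $u\ge(x-x_0)/C$. It follows that

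$$
\int_{x_0}^X\big(|\sigma'|+\eta\phi'\big)\,dx\le C\int_{x_0}^XU^{-2}dx\le C.\tag{25}
$$

By (21), $\ln(J_X/J)=\sigma\sin2\phi+O(\eta)$. Taylor's formula and (18) give

$$
G\Big(\frac{2J_X\sin^2\psi}\lambda\Big)\frac{d\psi}{\sqrt\lambda}
=(1+\beta\cos2\phi)\big[1+(\gamma-1)\sigma\sin2\phi+O(\eta)\big]\,d\phi.
$$

Integrate from $x_0$ to $X$. The left side gives $\Phi(J_X)+O(1)$. On the right, the coefficients of $\cos2\phi$, $\sin2\phi$ and $\sin4\phi$ have bounded variation by (25). These terms contribute $O(1)$ after integration by parts. The remainder is also $O(1)$, by (25). Thus $\Theta=\Phi(J_X)+O(1)$.

Considering $\delta U\le1$ and $\delta U\ge1$ separately shows that $G\asymp Z^{1/3}+\delta Z$. Hence

$$
\Phi\asymp\lambda^{-5/6}+\delta\lambda^{-3/2}.\tag{26}
$$

By (23), replacing $J_X$ with $\mathcal J$ changes the last integrand in (24) by a relative amount $O(\lambda^{5/6})$. The change in $\psi_2$ contributes $O(1)$. By (26), errors of size $O(1)$ are also of relative size $O(\lambda^{5/6})$. Therefore

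$$
\Theta(\lambda,\delta)=\big(1+O(\lambda^{5/6})\big)\,\Phi\big(\mathcal J(\delta)\big).\tag{27}
$$

### D. Bounds on the limiting action

Take $\lambda=\delta=0$. We first estimate the value $\hat J$ of $J$ at the first maximum of $a$. Up to that point, use the variables

$$
A=\frac{a^2}{u'},\qquad s=1-\frac{2m}A,\qquad D=\frac{2h}{sA^2}-1+s.
$$

Since $h=u'/(2A)$, they satisfy $A'=-sA^2$, $s'=AsD$ and

$$
sDD_s+D^2-5sD-(1-s)(1+3s)=0.
$$

In the tail, $A=2-u/4+O(u^2)$ and $s=u/8+O(u^2)$. Thus $D$ is analytic in $s$ with $D(0)=1$, and the equation gives $D=1+\frac73s-\frac59s^2+O(s^3)$.

Now substitute $D_-=1+2s$ and $D_+=1+\frac73s-\frac29s^2$ into the left side of the equation. The results are $-s(1-s)$ and $\frac4{27}s^2(1-s)(9-s)$, respectively. Hence $D_-\le D\le D_+$ on $[0,1]$.

At the first maximum, $s=1$, $\phi=\pi/2$ and $U=h$. This gives

$$
\hat J=64\Big(\frac{D(1)}2\Big)^{3/2}\exp\Big(-5\int_0^1\frac{ds}D\Big),\qquad \frac1\sigma=\sqrt{2D(1)}\ge\sqrt6.
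$$

We have $3\le D(1)\le28/9$, and

$$
\int_0^1\frac{ds}{D_-}=\frac{\ln3}2,\qquad \int_0^1\frac{ds}{D_+}=\frac3{\sqrt{57}}\ln\frac{13+\sqrt{57}}{13-\sqrt{57}}>0.527.
$$

It follows that $7.5<\hat J<8.91$.

For $\phi\ge\pi/2$, put $T=1/\sigma+\sin2\phi$ and $F=-(5+\cos2\phi)\sin2\phi$. Equation (19) reduces to $\sigma'=-\omega\sigma^2(5+\cos2\phi)$, so

$$
T_\phi=5+3\cos2\phi+\frac FT,\qquad (\ln I)_\phi=\frac F{T^2}.
$$

Considering the two signs of $\cos2\phi$ separately gives $5+3\cos2\phi\ge\frac45|F|$. Since $T\ge\sqrt6$ initially, $T$ increases.

Between consecutive multiples of $\pi/2$, the integrals of $F$ are $5,-5,5,\dots$. The corresponding increments of $\ln I$ therefore alternate in sign and decrease in size. On the first interval, $T\ge\sqrt6+\frac45\int_{\pi/2}^\phi F$. Consequently

$$
0\le\ln\frac{\mathcal J(0)}{\hat J}\le\int_0^5\frac{d\tau}{(\sqrt6+\frac45\tau)^2}<0.317,
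\qquad\text{so}\qquad 7.5<\mathcal J(0)<12.3.\tag{28}
$$

*Remark 2.* The alternation also provides nested bounds of any desired accuracy. The values of $J$ at successive extrema of $a$ increase to $\mathcal J(0)$, and its values at successive zeros of $a$ decrease to $\mathcal J(0)$.

### E. The distribution laws

For $\delta=0$ we have $Z=(1+U)^2/\sqrt U$ and $\bar e=\frac34-\frac1{4U}$. Hence

$$
G=\tfrac43Z^{1/3}-\tfrac49Z^{-1/3}+O(Z^{-1}).
$$

In (24), the remainder contributes $O(1)$, as does extending the first two terms down to $\psi=0$. By (27),

$$
\Theta=A_0\lambda^{-5/6}-A_1\lambda^{-1/6}+O(1),
$$

where, with $\mathrm B$ the beta function,

$$
A_0=\tfrac23\mathrm B\big(\tfrac56,\tfrac12\big)\,(2\mathcal J(0))^{1/3},\qquad
A_1=\tfrac29\mathrm B\big(\tfrac16,\tfrac12\big)\,(2\mathcal J(0))^{-1/3}.
$$

Inversion gives

$$
\lambda=(A_0/\Theta)^{6/5}-\tfrac65A_0A_1\Theta^{-2}+O(\Theta^{-11/5}).
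$$

The action cancels in the product $A_0A_1$, which equals $4\sqrt3\pi/9$ by the reflection formula for the gamma function. Setting $\Theta=n\pi/2$ and $\varepsilon=2\lambda$, and using (28), we obtain the law for the normal form.

**Theorem 2.** *The values $\varepsilon_n$ of Theorem 1 satisfy (4) with*

$$
c=2\Big(\frac{2\,\mathrm B(5/6,1/2)}{3\pi}\Big)^{6/5}\big(2\mathcal J(0)\big)^{2/5}.\tag{29}
$$

*Here $2\mathcal J(0)=\lim_{x\to\infty}u'^2/\sqrt u$ along the unstable orbit of $a''=(1-u)a$, $u''=a^2$. Moreover, $2.42<c<2.96$.*

We turn to the three-wave system. By Lemma 2, Eq. (8) has exactly one root in $(0,\lambda_*)$ as soon as $n\pi/2>\max_{\delta\le\delta_0}\Theta(\lambda_*,\delta)$. This root is analytic in $\delta$. By Section III C and the implicit function theorem, every root at $\delta=0$ also continues to small $\delta>0$.

For fixed $\delta>0$ we have $G=2\delta Z+O(1)$, so that $\Phi=\pi\delta\mathcal J\lambda^{-3/2}(1+O(\lambda))$, with constants now depending on $\delta$. Together with (26) and (27), this proves the following.

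**Theorem 3.** *For every $n\ge1$, system (2) has an analytic branch of single-humped ESs*

$$
4k+q=-(1-k)\,\varepsilon_n(k),\qquad \varepsilon_n(1)=\varepsilon_n,
$$

*issuing from $(1,-4)$, on which $\operatorname{Re}V$ has $n$ zeros. For each $k_0\in(-1,1)$ there are $n_0$ and $\varepsilon_*>0$ such that the following hold for $n\ge n_0$.*

*(i) The branch extends over $k_0\le k<1$. It gives the only single-humped ES with $n$ zeros and $0<\varepsilon<\varepsilon_*$.*

*(ii) The value $\lambda=\varepsilon_n(k)/2$ satisfies (27) with $\Theta=n\pi/2$. In particular, uniformly for $k_0\le k<1$,*

$$
\varepsilon_n(k)\asymp n^{-6/5}+\Big(\frac{1-k}n\Big)^{2/3}.
$$

*(iii) For fixed $k<1$ and $\delta=(1-k)/2$,*

$$
\varepsilon_n(k)=2\Big(\frac{(1-k)\,\mathcal J(\delta)}n\Big)^{2/3}\big(1+O(n^{-5/9})\big).
$$

### F. Comparison with earlier results

The number $\mathcal J(0)$ is the exact value of the WKB constant that Ref. [3] estimated as $16$. Inserting $16$ in (29) recovers the coefficient $3.27$, up to rounding. The bounds (28) prove that this value is too large. The fitted coefficient $2.8247$ lies within our bounds, but it comes from a finite range of indices and need not equal $c$.

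Theorem 3 implies that at $k=0$ the values of $|q|^{-3/2}$ are asymptotically proportional to $n$. Figure 3 of Ref. [3] gives three even–odd pairs at $k=0$, with $|q|=(2.8384,\,2.2760)$, $(1.4914,\,1.3504)$ and $(1.0679,\,1.0021)$. Within these pairs, the differences of $|q|^{-3/2}$ are $0.082$, $0.088$ and $0.091$. They are already nearly constant.

## V. CONCLUSIONS

The single-humped ESs of the quadratic normal form make up one sequence, ordered by the number of zeros and starting at the explicit solution with $\varepsilon=4$. Their parameter values obey the two-term law (4). In the three-wave model, the exponent $-6/5$ describes only the range $1\ll n\ll(1-k)^{-5/4}$. Beyond that range the exponent is $-2/3$.

Other infinite sequences of ESs have been predicted by Alfimov, Medvedeva and Pelinovsky [9] and established, in other equations, by Baldomá, Guardia and Pelinovsky [10]; see also Barrio *et al.* [11]. Those sequences arise from zeros of an exponentially small splitting of separatrices. The present one arises from a phase condition on a hump whose height and width grow without bound.

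Some questions remain open. We have no closed form for $\mathcal J(0)$, and the explicit bounds (28) are coarse. The branches of (2) with small $n$ have been constructed only near $k=1$, and our estimates are not uniform as $k\to-1$. Walking solitons and stability have not been addressed.

## References

1. W. C. K. Mak, B. A. Malomed and P. L. Chu, Phys. Rev. E **58**, 6708 (1998).
2. A. R. Champneys and B. A. Malomed, *Embedded solitons in a three-wave system*, arXiv:physics/9911045.
3. B. A. Malomed, T. Wagenknecht, M. J. Pearce and A. R. Champneys, *Accumulation of embedded solitons in systems with quadratic nonlinearity*, arXiv:nlin/0505012.
4. A. V. Buryak, P. Di Trapani, D. V. Skryabin and S. Trillo, Phys. Rep. **370**, 63 (2002).
5. A. Mielke, P. Holmes and O. O'Reilly, J. Dyn. Differ. Equ. **4**, 95 (1992).
6. M. J. Werner and P. D. Drummond, Opt. Lett. **19**, 613 (1994).
7. J. M. Hammersley and G. Mazzarino, IMA J. Appl. Math. **42**, 43 (1989).
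8. C. J. Amick and J. B. McLeod, Arch. Ration. Mech. Anal. **109**, 139 (1990).
9. G. L. Alfimov, E. V. Medvedeva and D. E. Pelinovsky, *Hamiltonian systems with an infinite number of localized travelling waves*, arXiv:1309.0183.
10. I. Baldomá, M. Guardia and D. E. Pelinovsky, *On a countable sequence of homoclinic orbits arising near a saddle-center point*, arXiv:2412.01563.
11. R. Barrio, V. Gelfreich, J. T. Lázaro and J. R. Pacha, *Singularly embedded solitons and Stokes phenomenon in the fifth order KdV equation*, arXiv:2611.18102.
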